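# Percolation-controlled mass transport from low to high density in an inhomogeneous two-component lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport of light particles through an inhomogeneous distribution of slow heavy ones is studied for the two-component lattice gas with excluded volume, in any dimension $d\ge2$ and with no mean-field closure. The macroscopic law is proved to be $c\,\partial_tu=\nabla\cdot(\sigma\nabla u)$, where $\sigma$ is the site-percolation conductivity at the local fraction of sites free of heavy particles. The heavy profile may cross the percolation threshold, which then acts as a reflecting wall. The capacity $c$ depends on the ratio $\epsilon$ of the hopping rates and on the system size $L$. For $\epsilon\ll L^{-2}$ and arbitrary light density, it is the density of the infinite cluster. For $L^{-2}\ll\epsilon\ll1$ and a single light particle, it is the whole free fraction. Consequences include a bound on compression, a confinement transition, an explicit law for the hopping of a packet front, and the exact stationary current from low to high density.

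## I. Introduction

In a crowded mixture, one component can flow towards the region where its concentration is already higher [1]. Lattice gases with excluded volume are among the simplest systems with this behavior. It has been studied in single-file channels [2] and in driven mixtures whose species can swap places [3].

Lukyanets and Kliushnychenko [4] showed that a static inhomogeneity is enough to produce the effect. They applied the mean-field approximation to a two-component gas and froze the heavy component at a density $n$. For the light density $m$ they obtained

$$\partial_tm=\nabla\cdot[(1-n)\nabla m+m\nabla n]=\nabla\cdot[p^2\nabla(m/p)],\qquad p=1-n. \tag{1}$$

Equation (1) predicts local compression of a packet, hopping of its front, and a stationary current towards the denser boundary. As those authors point out, it discards correlations and cannot describe the vicinity of the percolation threshold.

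Several results go beyond this approximation. Quastel [5] proved the hydrodynamic limit for equal hopping rates, and Mason, Jack and Bruna [6] derived a low-density expansion for unequal rates. The closest work is that of Faggionato [7], who proved the hydrodynamic limit on the infinite cluster of a frozen, statistically homogeneous medium. Quantitative homogenization on such clusters is also available [8], as is homogenization of diffusions with locally stationary coefficients [9]. Profiles that cross the threshold have been studied geometrically, as gradient percolation [10]. Slowly moving obstacles have been treated by effective-medium theory and by simulation [11]. To our knowledge, these works do not give the macroscopic equation for the inhomogeneous gas of Ref. [4].

Here we derive that equation from the microscopic dynamics. The heavy particles may move and be blocked by the light ones, and their profile may cross the threshold. We borrow stochastic two-scale convergence [7,12], the Feynman–Kac current estimate [13], Yau's entropy inequality [14] and truncation of densities [15]. Two further ideas make these tools apply. The flux is identified by testing against currents of a slightly thinner homogeneous cluster, which lies inside the actual medium. For mobile obstacles, the light particle is compared with a tagged heavy one.

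## II. The Model

Each site of $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, is vacant or holds one light or one heavy particle. Particles jump to each vacant neighbor at rates $\nu_m$ and $\nu_n=\epsilon\nu_m$, respectively. We measure time in units of $L^2/\nu_m$, so that the rates become $L^2$ and

$$\kappa=\epsilon L^2.$$

A site without a heavy particle is called *free*. The set of free sites, and also its indicator, is denoted by $\omega$.

Macroscopic points are $X\in\mathbb T=(\mathbb R/\mathbb Z)^d$. A function on $\mathbb T$ is evaluated at a site $x$ through $X=x/L$. On the lattice,

$$\langle f\rangle=L^{-d}\sum_xf(x),\qquad \nabla_if(x)=L[f(x+e_i)-f(x)].$$

Initially the sites are independently free with probability $p(x/L)$, where $p=1-n$. Let $p_c$ be the site-percolation threshold of $\mathbb Z^d$, and let $\Omega=\{X:p(X)>p_c\}$. We assume that

**(A)** $p\in C^2(\mathbb T)$, and $\nabla p\ne0$ both almost everywhere and at every point where $p=p_c$.

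In particular, all level sets of $p$ have measure zero. The profile $n=(N/2)(1-\cos k_0X_1)$ of Ref. [4] satisfies (A) whenever $0<N\le1$ and $N\neq1-p_c$.

The transport coefficients come from homogeneous percolation. Let $U=(U_x)_{x\in\mathbb Z^d}$ be independent uniform variables on $[0,1]$, let $\tau_x$ be the shifts, and put $\omega^q=\{x:U_x\le q\}$. This set has at most one infinite cluster $\mathcal C^q$ [16], whose density is $\theta(q)$. Write $\mathrm d_i\psi=\psi\circ\tau_{e_i}-\psi$. The conductivity is

$$\sigma(q)=\inf_\psi E\sum_i\omega^q_0\omega^q_{e_i}(\delta_{i1}+\mathrm d_i\psi)^2, \tag{2}$$

where $\psi$ ranges over local functions of $\omega^q$. We use the known fact that $\sigma(q)>0$ for $q>p_c$ [17].

For $\xi\in\mathbb R^d$, let $\mathcal J^q$ be the field of least norm in the $L^2$ closure of the fields $\omega^q_0\omega^q_{e_i}(\xi_i+\mathrm d_i\psi)$. It is divergence-free by minimality. Together with cubic symmetry, this gives

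$$E\mathcal J^q=\sigma(q)\xi,\qquad E|\mathcal J^q|^2=\sigma(q)|\xi|^2. \tag{3}$$

On a finite cluster, $\mathcal J^q$ is both a gradient and divergence-free, so it vanishes. Hence $\sigma\le\theta$, and $\sigma=0$ below $p_c$.

For $q<q'$, the divergence-free field $\mathcal J^q$ is carried by bonds of $\omega^{q'}$. Therefore $E[\mathcal J^q\cdot\mathcal J^{q'}]=\xi\cdot E\mathcal J^q$, and

$$E|\mathcal J^{q'}-\mathcal J^q|^2=[\sigma(q')-\sigma(q)]|\xi|^2. \tag{4}$$

Thus $\sigma$ is nondecreasing. By (A), it is continuous at $p(X)$ for almost every $X$.

The mean-field coefficient $q^2$ results from taking $\psi=0$ in (2). For $0<q<1$ the corresponding field is not divergence-free, so $\sigma(q)<q^2$.

Given a continuous $u_0\ge0$ and a capacity $c$, define $u$ and $m$ by

$$c\,\partial_tu=\nabla\cdot[\sigma(p)\nabla u]\ \text{ in }\Omega,\qquad u|_{t=0}=u_0,\qquad u=u_0\ \text{ outside }\Omega, \tag{5}$$

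$$m=pu_0+c\,(u-u_0). \tag{6}$$

Precisely, $u$ evolves under the Markov semigroup in $L^2(\Omega,c\,dX)$ of the form $\int_\Omega\sigma(p)|\nabla u|^2$. The domain contains every $u\in H^1_{\rm loc}(\Omega)\cap L^2(\Omega,c\,dX)$ of finite energy. This is the zero-flux condition on the threshold surface. Equation (1) corresponds to the coefficients $c=p$ and $\sigma=p^2$.

**Theorem 1 (frozen medium).** *Assume (A), and let $\kappa\to0$ as $L\to\infty$. Fill the free sites initially with light particles, independently with probabilities $u_0(x/L)\le1$. Let $\hat m_x(t)$ be the light occupation numbers. For every $t\ge0$ and every continuous $w$,*

$$\langle\hat m(t)w\rangle\to\int m(t)w\,dX$$

*in probability, where $m$ is given by (5) and (6) with $c=\theta(p)$.*

**Theorem 2 (slowly rearranging medium).** *Assume (A) and $0<p<1$. Let $\kappa\to\infty$ and $\epsilon\to0$. Place one light particle at a site chosen with probability proportional to $pu_0$, where $\int pu_0=1$. Let the other sites be independently heavy with probabilities $n(x/L)$. For every $t\ge0$, the law of the light particle's position, divided by $L$, converges weakly to $m(t)\,dX$, where $m$ is given by (5) and (6) with $c=p$.*

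## III. Transport in the field of the heavy component

Throughout, $C$ denotes constants independent of $L$, and $\lambda>0$ is a fixed Laplace variable.

### A. Local flux law

Let $U_x$ now be attached to the sites of the torus. For a sequence $\delta_L\to0$, put

$$\omega^\pm=\{x:U_x\le p(x/L)\pm\delta_L\}.$$

Consider random fields $f(x)$ and $g_i(x)$, the latter attached to the bond $\{x,x+e_i\}$. They may depend on further random variables. Suppose that:

- **(a)** $|f|\le C$ and $E\langle|g|^2\rangle\le C$.
- **(b)** $g=\nabla f$ on bonds of $\omega^-$, while $f$ and $g$ vanish outside the sites and bonds of $\omega^+$.
- **(c)** $E\langle g\cdot\nabla w\rangle\to0$ for $w(x)=L^{-1}a(x/L)\psi(\tau_x\omega^-)$, whenever $a$ is smooth and $\psi$ is local.

Call a bounded function $Z(X,U)$ a *test function* if it depends on finitely many $U_y$ and is continuous in $X$ in mean square. Test functions are dense in $L^2(dX\,dP)$. By (a) and a diagonal argument, along a subsequence there are a bounded $F$ and a square-integrable $G$ such that

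$$E\langle fZ(x/L,\tau_xU)\rangle\to\int E[FZ]\,dX,\qquad E\langle gZ(x/L,\tau_xU)\rangle\to\int E[GZ]\,dX \tag{7}$$

for all test functions.

In these averages, a local function of $\omega^\pm$ may be replaced by the same function of $\omega^{p(X)}$. The two differ with probability $O(\delta_L+1/L)$, so the error vanishes by the Cauchy–Schwarz inequality.

**Lemma 1.** *For almost every $X$, the function $F(X,\cdot)$ equals a constant $u(X)$ on the event $\{0\in\mathcal C^{p(X)}\}$. Moreover $u\in H^1_{\rm loc}(\Omega)$, $\int_\Omega\sigma(p)|\nabla u|^2<\infty$, and*

$$EG=\sigma(p)\nabla u\ \text{ in }\Omega,\qquad EG=0\ \text{ outside }\Omega. \tag{8}$$

*Proof.* By (b), $F$ and $G$ are carried by the sites and bonds of $\omega^{p(X)}$. On a bond of $\omega^-$ we have $f(x+e_i)-f(x)=g_i/L$. Passing to the limit in (7) shows that $x\mapsto F(X,\tau_xU)$ is constant on every cluster of $\omega^{p(X)}$. Its value on the unique infinite cluster is shift-invariant, and hence nonrandom. Call it $u(X)$.

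Next, take a small cube $K$ with closure in $\Omega$, and a rational $q$ with $p_c<q<\min_{\bar K}p$. Identify $LK$ with a cube of $\mathbb Z^d$, and extend $U$ outside it by independent variables. For large $L$ we have $\omega^q\subset\omega^-$ in $LK$. Since $\mathcal J^q$ is divergence-free, every $a\in C_c^\infty(K)$ satisfies

$$0=\langle\mathcal J^q\cdot\nabla(af)\rangle=\sum_i\big\langle\mathcal J^q_i(\tau_xU)\,[a(x+e_i)g_i(x)+f(x)\nabla_ia(x)]\big\rangle.$$

We may pass to the limit although $\mathcal J^q$ is not local. Indeed, it can be approximated in $L^2$ by bounded local functions, and (a) controls the error uniformly in $L$.

On the support of $\mathcal J^q$ we have $0\in\mathcal C^q\subset\mathcal C^{p(X)}$, so $F=u$ there. By (3), in the sense of distributions on $K$,

$$\sigma(q)\,\xi\cdot\nabla u=E[G\cdot\mathcal J^q]. \tag{9}$$

Thus $u\in H^1_{\rm loc}(\Omega)$ and $\sigma(q)|\nabla u|^2\le E|G|^2$. Letting $q\uparrow p(X)$ gives the energy bound.

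Finally, (c) gives $E[G\cdot\mathrm d\psi]=0$ for almost every $X$ and all local functions $\psi$ of $\omega^{p(X)}$. Since $G$ is carried by bonds of $\omega^{p(X)}$, it follows that

$$E[G\cdot\mathcal J^{p(X)}]=\xi\cdot EG.$$

In $\Omega$, let $q\uparrow p(X)$ in (9) and use (4). Where $p<p_c$, use $\mathcal J^{p(X)}=0$. This proves (8). ∎

The proof is local in $X$, and (c) was used only for (8).

The next lemma fixes the behavior at the threshold. It needs no information on critical exponents.

**Lemma 2.** *Let $u\in H^1_{\rm loc}(\Omega)$ be bounded and have finite energy. Suppose that*

$$\int_\Omega\big[\lambda c\,(u-u_0)w+\sigma(p)\nabla u\cdot\nabla w\big]\,dX=0 \tag{10}$$

*for all $w\in C^\infty(\mathbb T)$. Then $u=\int_0^\infty\lambda e^{-\lambda t}u(t)\,dt$, where $u(t)$ solves (5).*

*Proof.* That Laplace transform is a bounded solution of (10) with finite energy. Let $z$ be the difference of two such solutions, and let $\Theta_s$ be the flow of $\dot X=\nabla p(X)$.

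We have $p\circ\Theta_s\ge p$. By (A), $\Theta_s(\bar\Omega)$ is a compact subset of $\Omega$ for $s>0$. Hence $z_s=z\circ\Theta_s$ belongs to $H^1$ in a neighborhood of $\bar\Omega$. After mollification, it is an admissible test function.

Monotonicity of $\sigma$ and a change of variables give, for small $s$,

$$\int_\Omega\sigma(p)|\nabla z_s|^2\le(1+Cs)\int_\Omega\sigma(p)|\nabla z|^2.$$

Also $z_s\to z$ boundedly and in $H^1_{\rm loc}(\Omega)$. Therefore $\sqrt\sigma\,\nabla z_s\to\sqrt\sigma\,\nabla z$ weakly in $L^2(\Omega)$. Testing with $z_s$ and letting $s\to0$ gives $\int_\Omega(\lambda cz^2+\sigma|\nabla z|^2)=0$. ∎

### B. Frozen medium

We now prove Theorem 1. Choose $T=T_L\to\infty$ with $\kappa T\to0$.

*The medium.* Give every bond a Poisson clock of rate $\kappa$. When the clock rings, a heavy particle and a vacancy on that bond are exchanged.

A clock rings before time $T$ with probability $\varrho=1-e^{-\kappa T}$. Realize this event as the event that both halves of the bond are marked, with half-bonds marked independently with probability $\sqrt\varrho$. Call a site marked if one of its half-bonds is marked. Sites are then marked independently, with probability $\delta_L\le2d\sqrt\varrho\to0$.

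Unmarked sites keep their free or heavy status until time $T$. Order the three independent site types as unmarked free, marked, and unmarked heavy. Choose $U_x$ uniformly in the corresponding subinterval of $[0,1]$. Then

$$\omega^-\subset\omega(t)\subset\omega^+\qquad(0\le t\le T).$$

*The currents.* Let $\hat v$ be the vacancy indicator. For $b=\{x,x+e_i\}$, put

$$j_b=\hat m_x\hat v_{x+e_i}-\hat v_x\hat m_{x+e_i},\qquad I_b=\int\zeta(t)\,Lj_b(t)\,dt,$$

where $\zeta$ is a bounded deterministic function of compact support. We claim that, for every initial configuration,

$$E\,L^{-d}\sum_bI_b^2\le C\int\zeta^2dt. \tag{11}$$

Normalize $\int\zeta^2=1$. The uniform measure $\mu$ on all $3^{L^d}$ configurations is reversible. Let $h^b$ denote $h$ evaluated after an exchange across $b$, and set $\mathcal D_b(h)=\frac12\mu[|j_b|(h^b-h)^2]$. The Dirichlet form of the process is at least $L^2\sum_b\mathcal D_b$.

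Since $j_b$ changes sign under the exchange, $|\mu[j_bh^2]|\le\sqrt{2\mathcal D_b}$ whenever $\mu[h^2]=1$. For real numbers $\gamma_b$,

$$|\gamma_b\zeta|L\sqrt{2\mathcal D_b}-L^2\mathcal D_b\le\gamma_b^2\zeta^2/2.$$

The Feynman–Kac eigenvalue bound [13] therefore gives $E_\mu e^{\sum\gamma_bI_b}\le e^{\sum\gamma_b^2/2}$. Averaging over independent centered Gaussian $\gamma_b$ of variance $1/2$ yields

$$E_\mu e^{\sum I_b^2/4}\le2^{dL^d/2}.$$

Starting from a given configuration costs at most a factor $3^{L^d}$. Jensen's inequality now proves (11).

*The limit equation.* Let $Y=Y_L$ be any random variable with $|Y|\le1$. Pass to a subsequence on which $EY\to\bar Y$, and define

$$f=Y\int_0^T\lambda e^{-\lambda t}\hat m(t)\,dt,\qquad g=-Y\int_0^T\lambda e^{-\lambda t}Lj(t)\,dt.$$

Condition (a) follows from (11). Condition (b) holds because $Lj=-\nabla\hat m$ on bonds that remain free.

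Let $w$ depend on $x$ and $U$, with $w$ and $\nabla w$ bounded. Heavy jumps do not change $\hat m$. Thus $\langle\hat mw\rangle$ has drift $\langle Lj\cdot\nabla w\rangle$, and its martingale part has quadratic variation $O(tL^{-d})$. This remains true conditionally on $U$ and the heavy clocks, which are independent of the light clocks. Integration in time gives

$$\lambda\langle(f-Y\hat m(0))w\rangle+\langle g\cdot\nabla w\rangle\to0\quad\text{in }L^1. \tag{12}$$

For the functions in (c) we have $w=O(1/L)$. Hence (c) holds and Lemma 1 applies.

Consider now the clusters of $\omega^-$ that have at most $R$ sites and are also clusters of $\omega^+$. Each conserves its number of light particles until time $T$. Test (7) with a smooth function times the indicator of these clusters, and apply the law of large numbers to the initial configuration. This gives

$$E[F;\,1\le|C_0|\le R]=\bar Yu_0\,P(1\le|C_0|\le R),$$

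where $C_0$ is the cluster of the origin in $\omega^{p(X)}$. Letting $R\to\infty$,

$$EF=\theta u+(p-\theta)\bar Yu_0.$$

For smooth $w$, Eqs. (12) and (8) now give (10), with $c=\theta(p)$ and with $\bar Yu_0$ in place of $u_0$. By Lemma 2, the Laplace transforms of

$$\varphi_L(t)=E\Big[Y\Big(\langle\hat m(t)w\rangle-\int m(t)w\Big)\Big]$$

tend to zero for every $\lambda>0$.

The functions $\varphi_L$ are uniformly bounded. They are equicontinuous by the martingale bound and by (11) with $\zeta=1_{[s,t]}$. Every subsequential limit has zero Laplace transform, so $\varphi_L(t)\to0$ for each $t$.

Taking $Y$ to be the sign of the bracket at a chosen time proves convergence in $L^1$ at that time. Continuous $w$ follow by approximation. This proves Theorem 1. ∎

### C. Slowly rearranging medium

In Theorem 2 each heavy particle makes many jumps, so the preceding coupling is unavailable. Choose $T\to\infty$ with $\epsilon T^3\to0$. All times below lie in $[0,T]$.

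*The heavy gas alone.* Let $\pi_t(\omega)$ be the law of the free set in the absence of the light particle. Write $\omega^b$ for an exchange across the bond $b$. The conditional odds that $x$ is heavy are

$$B_x(\omega)=\pi_t(\omega\setminus x)/\pi_t(\omega\cup x).$$

The master equation gives

$$\frac1\kappa\partial_tB_x=\sum_{b\not\ni x}\frac{\pi_t((\omega\cup x)^b)}{\pi_t(\omega\cup x)}[B_x(\omega^b)-B_x(\omega)]+\sum_{y\sim x}\gamma_y(B_y-B_x). \tag{13}$$

Here $B_y$ is evaluated with $x$ put in the state of $y$. The factor $\gamma_y$ is $1$ if $y$ is free and $B_x/B_y$ if $y$ is heavy. In either case,

$$\gamma_y(B_y-B_x)\le B_y-B_x.$$

At a maximizing configuration the first sum in (13) is nonpositive. Thus $\max_\omega B_x$ is a subsolution of the lattice heat equation with rate $\kappa$. By particle–hole symmetry, so is $\max_\omega B_x^{-1}$. Since the initial value $n/p$ is $C^2$, comparison gives

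$$|B_x(\omega)-n(x)/p(x)|\le C\epsilon t\quad\text{for all }x,\omega. \tag{14}$$

In particular, all ratios $\pi_t(\omega^b)/\pi_t(\omega)$ are bounded.

We also need an estimate for gradients. Put $h_t=\pi_t/\pi_0$ and

$$\mathcal I_t=L^{-d}\sum_{b,\omega}\pi_0(\omega)\Big(\sqrt{h_t(\omega^b)}-\sqrt{h_t(\omega)}\Big)^2.$$

The inequality $\ln s\le2(\sqrt s-1)$ gives Yau's bound [14],

$$\frac d{dt}\sum_\omega\pi_t\ln h_t\le-\kappa L^d\mathcal I_t+\kappa\sum_bE_{\pi_t}\Big[\frac{\pi_0(\omega^b)}{\pi_0(\omega)}-1\Big].$$

For $b=\{x,y\}$, the last bracket equals

$$(p_y-p_x)(s_x-s_y)-(p_y-p_x)^2s_xs_y,\qquad s_x=\frac{\omega_x-p_x}{p_xn_x}.$$

By (14), both $E_{\pi_t}s_x$ and $E_{\pi_t}s_xs_y$ are $O(\epsilon t)$. After summation by parts in the linear term, the sum over $b$ is $O(L^{d-2}\epsilon t)$. The relative entropy starts at zero and is nonnegative, so

$$\int_0^T\mathcal I_t\,dt\le CL^{-2}\epsilon T^2. \tag{15}$$

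*Comparison with a tagged heavy particle.* A state of the full system is $z=(\omega,x)$, where $x\in\omega$ is the position of the light particle. The generator is

$$\mathcal L=L^2\mathcal L_m+\kappa\mathcal L_n.$$

Here $\mathcal L_m$ moves $x$ along free bonds, and $\mathcal L_n$ exchanges $\omega$ across bonds not containing $x$. Its rates $k(z,z')$ are symmetric.

Write $S[\cdot]=L^{-d}\sum_z(\cdot)$. In this subsection $\nabla$ acts on $x$ along free bonds, and is zero on other bonds. Let $\phi_t$ be the law of $z$ multiplied by $\sum_xpu_0\sim L^d$. Then $\partial_t\phi=\mathcal L\phi$ and $\phi_0=\pi_0(\omega)u_0(x)$.

The function $\pi_t(\omega\setminus x)$ describes a tagged heavy particle at $x$. It solves the forward equation with generator $\kappa(\mathcal L_m+\mathcal L_n)$. We take as reference

$$\Pi_t(\omega,x)=\alpha(x)\pi_t(\omega\setminus x)=\pi_0(\omega)h_t(\omega\setminus x),\qquad\alpha=p/n. \tag{16}$$

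By (14), $\Pi/\pi_t=1+O(\epsilon T)$. Furthermore,

$$(\mathcal L-\partial_t)\Pi=L^2\mathcal L_m\Pi-\kappa\alpha\mathcal L_m(\Pi/\alpha).$$

Set $\eta_t^2=S[|\nabla\Pi|^2/\Pi]+\epsilon^2$. Summation by parts gives, for every function $\Psi(z)$,

$$\big|S[\Psi(\mathcal L-\partial_t)\Pi]\big|\le C\eta_t\big(S[\Pi|\nabla\Psi|^2]^{1/2}+\sup|\Psi|\big). \tag{17}$$

The second expression in (16) shows that $\eta_t^2\le CL^2\mathcal I_t+\epsilon^2$. By (15) and the choice of $T$,

$$\int_0^T(\eta_t+\eta_t^2)\,dt\to0.$$

*Truncation.* The ratio $r=\phi/\Pi$ need not be uniformly bounded, so we truncate it. For a convex $C^1$ function $\Phi$, direct differentiation gives

$$(\partial_t-\mathcal L)[\Pi\Phi(r)]=-\Gamma_\Phi+[r\Phi'(r)-\Phi(r)](\mathcal L-\partial_t)\Pi, \tag{18}$$

where, with $r'=r(z')$,

$$\Gamma_\Phi(z)=\sum_{z'}k(z,z')\Pi(z')\,[\Phi(r')-\Phi(r)-\Phi'(r)(r'-r)]\ge0.$$

Let $M=\max u_0$. We use two functions that vanish at zero together with their derivatives, and satisfy

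$$\Phi_1''=1_{[M,M+1]},\qquad\Phi_2''=1_{[0,M+1]}.$$

For both, the bracket in $\Gamma_\Phi$ is at least $\frac12[\Phi'(r')-\Phi'(r)]^2$. Also, $r\Phi'-\Phi$ is bounded, and its increments are at most $M+1$ times those of $\Phi'$. Sum (18) over $z$, apply (17), and absorb the gradient term by Young's inequality. Uniformly for $t\le T$,

$$S[\Pi_t\Phi(r_t)]+\frac12\int_0^tS[\Gamma_\Phi]\,ds\le S[\Pi_0\Phi(u_0)]+o(1). \tag{19}$$

The right side is $o(1)$ for $\Phi_1$ and is bounded for $\Phi_2$.

Define

$$\tilde r=r-\Phi_1(r),\qquad\tilde\phi=\Pi\tilde r=\pi_tv_t.$$

Then $\tilde r$ and $v$ are uniformly bounded, and (19) for $\Phi_1$ gives $S[|\phi_t-\tilde\phi_t|]\to0$.

Moreover, $\tilde r$ is a 1-Lipschitz function of $\Phi_2'(r)=\min(r,M+1)$. Thus (19) for $\Phi_2$ bounds its Dirichlet form. For every fixed bond $b\not\ni0$, we obtain

$$\int_0^TS[\pi_t|\nabla v_t|^2]\,dt\le C,\qquad\int_0^T\lambda e^{-\lambda t}S\big[|\tilde\phi_t(\omega^{x+b},x)-\tilde\phi_t(\omega,x)|\big]\,dt\le\frac C{\sqrt\kappa}. \tag{20}$$

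In the first estimate we also used the bound on $\eta_t$. In the second we used (15) and

$$S\big[|\Pi(\omega^{x+b},x)-\Pi(\omega,x)|\big]\le C(L^{-1}+\sqrt{\mathcal I_t}).$$

Finally, subtract (18) for $\Phi_1$ from the equation for $\phi$. By (17) and (19), every $w(z)$ with bounded $w$ and $\nabla w$ satisfies

$$\frac d{dt}S[\tilde\phi w]=-S[\pi_t\nabla v\cdot\nabla w]+\kappa S[\tilde\phi\,\mathcal L_nw]+e_t,\qquad\int_0^T|e_t|\,dt\to0. \tag{21}$$

*The limit equation.* For each $t$, sample $\omega_t$ with law $\pi_t$ one site at a time, using the same variables $U_x$ for all $t$. By (14), every conditional probability used in this procedure is within $\delta_L=C\epsilon T$ of $p(x)$. Hence $\omega^-\subset\omega_t\subset\omega^+$.

Extend $v_t$ by zero to heavy sites, and put

$$f(x)=\int_0^T\lambda e^{-\lambda t}v_t(\omega_t,x)\,dt,\qquad g(x)=\int_0^T\lambda e^{-\lambda t}\nabla v_t(\omega_t,x)\,dt.$$

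Conditions (a) and (b) follow from (20) and the construction.

To check (c), use $w=L^{-1}a(x/L)\psi(\tau_x\omega)$ in (21) and integrate against $\lambda e^{-\lambda t}$. The left side contributes $O(1/L)$. Only finitely many bonds around $x$ enter $\mathcal L_nw$. By the symmetry of $\mathcal L_n$ and (20), that term contributes $O(\sqrt\kappa/L)=O(\sqrt\epsilon)$. Replacing $\omega_t$ by $\omega^-$ in $\psi$ costs $O(\sqrt{\delta_L})$. Thus (c) holds and Lemma 1 applies.

Since $\kappa\to\infty$, the second estimate in (20) also gives

$$E\big[F\,(\psi(\omega^b)-\psi(\omega))\big]=0,\qquad\omega=\omega^{p(X)},$$

for almost every $X$, all local $\psi$, and all $b\not\ni0$.

For $d\ge2$, these exchanges generate all finite permutations of $\mathbb Z^d\setminus\{0\}$. By the Hewitt–Savage law, $E[F\,|\,\omega]$ is constant on $\{\omega_0=1\}$. For $X\in\Omega$ the constant is $u(X)$, because that is the value on the infinite cluster. Hence $EF=pu$ in $\Omega$.

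For a smooth $w(X)$ we have $\mathcal L_nw=0$. Equations (21) and (8) then give

$$\lambda\int_{\mathbb T}(EF-pu_0)w+\int_\Omega\sigma(p)\nabla u\cdot\nabla w=0.$$

Test functions supported outside $\bar\Omega$ show that $EF=pu_0$ there. What remains is (10) with $c=p$.

Lemma 2 now identifies the limiting Laplace transform of $S[\tilde\phi_tw]$. These functions of time are asymptotically equicontinuous by (20) and (21), so they converge at each fixed time, as in Sec. III B. Since $S[|\phi_t-\tilde\phi_t|]\to0$, Theorem 2 follows. ∎

### D. Compression and confinement of a packet

The maximum principle for (5) applies to $u$, and it allows the density $m$ to grow. It gives the bound

$$m(t,X)\le pu_0+c\,(\max u_0-u_0).$$

On each connected component of $\Omega$, the function $u$ converges to the constant $u_\infty=\int cu_0/\int c$, where both integrals run over that component.

For example, a uniform initial density $m_0$ changes by $c\,(u_\infty-m_0/p)$. It spontaneously accumulates where $p$ is large. Transport towards higher density is therefore a property of the lattice gas itself.

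No mass passes between different components of $\Omega$ on this time scale. For the cosine profile, there is thus a confinement transition at

$$N=1-p_c.$$

Above this amplitude, a packet cannot pass from one well to the next on the diffusive scale. Equation (1), in contrast, allows passage for every $N<1$.

Published numerical estimates give $1-p_c\approx0.407$ for the square lattice and $0.688$ for the cubic lattice [18]. The amplitudes $0.7$ and $0.9$ used in illustrations of Ref. [4] exceed both values.

### E. Hopping of the packet front

Below the confinement transition, the front can be located explicitly. Following Ref. [4], consider the macroscopic equation on the line with periodic $n$, and define the front by $\partial_tm=0$. Assume that $\max n<1-p_c$. Let $u_0\ge0$ be bounded and nonzero, with finite mass and second moment.

With a bar denoting the average over a period in $X$, put

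$$\sigma_*=\big(\overline{1/\sigma}\big)^{-1},\qquad D=\frac{\sigma_*}{\bar c},\qquad y(X)=\sigma_*\int_{X_0}^X\frac{dX'}{\sigma(p(X'))}.$$

The expression for $D$ has the classical Lifson–Jackson form [19]. Choose $X_0$ so that $\int y\,cu_0\,dX=0$. Equation (5) becomes

$$W\partial_tu=\partial_y^2u,\qquad W=c\sigma/\sigma_*^2.$$

The function $W$ is periodic, bounded above and away from zero, and has mean $1/D$ in the variable $y$.

The lowest Bloch band of $-W^{-1}\partial_y^2$ is analytic near $k=0$, with eigenvalue $Dk^2+O(k^4)$. Its eigenfunctions are $e^{iky}[1+O(k^2)]$. The first-order correction can be removed by normalization, because it is periodic and has zero second derivative.

By the choice of $X_0$, the Bloch amplitude of $u_0$ is $A+O(k^2)$ with $A>0$. The rest of the spectrum contributes exponentially small terms in $H^2$, and hence uniformly. Integration over $k$ gives, uniformly in $y$,

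$$\partial_tu=A\,\frac{y^2-2Dt}{4Dt^2}\,\frac{e^{-y^2/4Dt}}{\sqrt{4\pi Dt}}+O(t^{-5/2}).$$

Now $\partial_tm=c\,\partial_tu$. In any window $|X|\le K\sqrt t$, its sign is therefore that of $y^2-2Dt$, except where that quantity is $O(1)$. Every front position in the window obeys

$$\sigma_*\int_{X_0}^{X_f(t)}\frac{dX}{\sigma(p(X))}=\pm\sqrt{2Dt}+O(t^{-1/2}). \tag{22}$$

The leading trajectory has speed $(\sigma/\sigma_*)\sqrt{D/2t}$. It is slow in the barriers and fast in the wells at all large times.

For the cosine profile, the extreme values of the prefactor differ by the factor $1/\sigma(1-N)$. This is strictly larger than the mean-field value $(1-N)^{-2}$. It diverges as $N\uparrow1-p_c$, because $\sigma\le\theta$ and $\theta$ vanishes continuously at $p_c$ [20]. Only this remark uses Ref. [20].

The spreading itself is asymptotically normal. Choose a periodic $\chi$ with $\chi''=2DW-2$. Then

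$$\frac d{dt}\int(y^2+\chi)Wu\,dy=2D\int Wu\,dy.$$

Since $X-y$ is bounded, the mean-square displacement is asymptotic to $2Dt\int cu_0/\int pu_0$. The same calculation applies to Eq. (1) when $\max n<1$. In that case the subdiffusive exponent reported in Ref. [4] is a finite-time effect.

## IV. The Stationary case

Take $\nu_n=0$ and the sample $\{0,\dots,L\}\times(\mathbb Z/L\mathbb Z)^{d-1}$. Let $p=p(X_1)$ be a positive $C^2$ profile with $p'\ne0$ almost everywhere. Reservoirs keep the free sites of the two end layers occupied with probabilities $m(0)/p(0)$ and $m(1)/p(1)$.

On a free bond, the mean current is $\nu_m$ times the difference of the mean occupations. The stationary mean occupation is therefore harmonic on the free graph. For every realization of the medium, the total current from left to right is

$$J=\nu_m\Sigma_L\left(\frac{m(0)}{1-n(0)}-\frac{m(1)}{1-n(1)}\right). \tag{23}$$

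Here $\Sigma_L$ is the conductance of that graph with unit resistors.

**Theorem 3.** *If $\min p>p_c$, then, in probability,*

$$L^{2-d}\Sigma_L\to\left(\int_0^1\frac{dX_1}{\sigma(p(X_1))}\right)^{-1}. \tag{24}$$

*If $\min p<p_c$, then $\Sigma_L=0$ with probability tending to one.*

*Proof.* Suppose first that $\min p>p_c$. Continue the medium slightly beyond both ends, keeping it supercritical.

Let $f$ be the voltage on the free sites, with value $0$ for $x_1\le0$ and $1$ for $x_1\ge L$. Set $f=0$ on heavy sites and on clusters that meet neither end. Put $g=\nabla f$ on free bonds and $g=0$ elsewhere. Then

$$\langle g_1\rangle=\langle|g|^2\rangle=L^{2-d}\Sigma_L\le1,$$

where the inequality follows by using a linear trial voltage.

Multiply $f$ and $g$ by any random $Y$ with $|Y|\le1$, and pass to a subsequence with $EY\to\bar Y$. Conditions (a) and (b) hold throughout the extended sample. Condition (c) holds in the interior by harmonicity.

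By the local form of Lemma 1, $u$ belongs to $H^1$ across both ends, and has boundary values $0$ and $\bar Y$. Inside the sample, $\nabla\cdot(\sigma\nabla u)=0$. The unique solution satisfies

$$\sigma\,\partial_1u=\bar Y\Big/\int_0^1\sigma^{-1}dX_1.$$

By (8), $E[YL^{2-d}\Sigma_L]$ converges to the same quantity. Taking $Y$ to be the sign of the error in (24) proves the first assertion.

If $\min p<p_c$, a layer of width proportional to $L$ is uniformly subcritical. By exponential decay of subcritical connections [16], it is crossed with probability at most $CL^{d-1}e^{-L/C}$. ∎

By (23), the current flows from the dilute boundary to the dense one exactly when a free path spans the sample and

$$1<\frac{m(1)}{m(0)}<\frac{1-n(1)}{1-n(0)}.$$

The inequality is the one found in Ref. [4], and it remains exact for each spanning realization. The magnitude of the current is different. Since $\sigma(p)<p^2$, the mean-field formula strictly overestimates it. That formula also predicts a current through subcritical barriers, where with high probability there is none.

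## V. Summary and Discussion

We have derived the macroscopic transport law for light particles in an inhomogeneous slow component directly from the two-component lattice gas. The coefficients compare with the mean-field ones as follows.

| Description | Capacity $c$ | Conductivity |
|---|---|---|
| Mean field [4] | $1-n$ | $(1-n)^2$ |
| $\nu_n/\nu_m\ll L^{-2}$, any light density | $\theta(1-n)$ | $\sigma(1-n)$ |
| $L^{-2}\ll\nu_n/\nu_m\ll1$, one light particle | $1-n$ | $\sigma(1-n)$ |

The condition $\nu_n\ll\nu_m$ thus contains two different limits. In the first, finite pockets retain their particles, and the density keeps a memory of its initial profile. In the second, the pockets open and close many times, so all free sites contribute to the capacity. Long-distance transport is carried by the infinite cluster in both.

Compression, front hopping and the stationary current towards higher density all survive the removal of the mean-field approximation. Confinement at the threshold and trapping in finite pockets have no counterpart in Eq. (1).

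The results have limits. Theorem 2 concerns one light particle. At finite light density in that regime, one must also exclude the formation of extended walls of heavy particles, which our estimates do not do. We have not treated the borderline $\nu_n/\nu_m\sim L^{-2}$, profiles tangent to the threshold, or the stationary problem with $\nu_n>0$. The arguments give no rate of convergence.
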